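# Framed conformal nets: classification by codes and the typical holomorphic net

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which pairs of binary codes are the structure codes of a framed conformal net, holomorphic or not, and how many extensions realize each pair. We then prove that the number of isomorphism classes of holomorphic framed nets of central charge $c$ is asymptotic to $\kappa\,2^{c^2/4-2c}/c!$, where $\kappa=118.80\ldots$. Up to an exponentially small proportion, half of them are lattice nets and half are their $\mathbb Z_2$-twisted orbifolds. The same results hold for vertex operator algebras.

## 1. Introduction

A *code* is a subspace of $\mathbb F_2^n$. We write $|x|$ for the weight of a word, $xy$ for the coordinatewise product, $x\cdot y=|xy|\bmod 2$, and $\mathbf 1$ for the all-one word. For codes $X,Y$, the span of all products $xy$ is denoted $XY$. A code is *admissible* if its length is divisible by 16, it contains $\mathbf 1$, and it is triply even, meaning that all its weights are divisible by 8.

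A *framed net* is an irreducible local extension of $\mathrm{Vir}_{1/2}^{\otimes n}$. Its central charge is $c=n/2$, and its vacuum representation is a sum of sectors $(h_1,\dots,h_n)\in\{0,\frac12,\frac1{16}\}^n$. The *τ-word* of a sector marks the positions of $\frac1{16}$. The *structure codes* $(C,D)$ are defined as follows: $D$ consists of the τ-words that occur, and $C$ consists of the words $(2h_i)$ of the sectors that occur with τ-word $0$. The net is holomorphic if and only if $C=D^\perp$. Two framed nets are *frame-equivalent* if some isomorphism between them is the identity on $\mathrm{Vir}_{1/2}^{\otimes n}$.

### Previous results

Kawahigashi and Suthichitranont [KS] constructed a holomorphic framed net with codes $(D^\perp,D)$ for every admissible $D$. This is the counterpart of a theorem of Lam and Yamauchi [LY] on vertex operator algebras (VOAs). Lam and Yamauchi also found necessary conditions on $(C,D)$ in the non-holomorphic case. Framed nets and framed VOAs are now known to correspond bijectively [CKLW, CGGH, Gu].

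Lam and Shimakura [LS] analysed the holomorphic structures with a given $D$. Using the classification of triply even codes of length 48 [BM], they showed that there are exactly 56 holomorphic framed VOAs with $c=24$. Of these, 39 are lattice or twisted lattice VOAs.

For general $n$, Dymarsky and Shapere [DS, Dy] express an automorphism-weighted count as a sum over triply even codes. Dymarsky [Dy] argues that the non-chiral analogue is governed by an abelian theory when $n$ is large. I know of no previous determination of the number of holomorphic framed theories for large $c$, even to leading order in the exponent.

### New results

**Theorem A.** *Let $C,D$ be codes of length $n$. Put $E=C^\perp$ and $d=\dim D$. Let $\epsilon=1$ if $\mathbf 1\in D$, and $\epsilon=0$ otherwise. Then $(C,D)$ are the structure codes of a framed net if and only if*

1. *$\mathbf 1\in E$ and $D\subset E$;*
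2. *$|\alpha|\equiv0\pmod 8$ and $|\alpha\beta|\equiv0\pmod 4$ for all $\alpha\in D$, $\beta\in E$;*
3. *$16\mid n$ if $\mathbf 1\in D$.*

*In that case, the number of such nets up to frame-equivalence is exactly*
$$2^{\,d\dim E-d(d+1)/2+\epsilon-\dim DE}.$$

The main theorem of [KS] is the existence statement for $D=E$. Necessity is a reformulation of the conditions in [LY], and the count extends the holomorphic analysis of [LS, §3].

The main result concerns abstract isomorphism classes, with no frame specified. For $c\in8\mathbb Z_{>0}$, let $H(c)$ be the number of isomorphism classes of holomorphic framed nets of central charge $c$. Put
$$Z(c)=\sum_B2^{\,1+\binom{\dim B}{2}},$$
where $B$ runs over the doubly even codes of length $c$ that contain $\mathbf 1$.

**Theorem B.** *There is $\eta>0$ such that the following hold as $c\to\infty$.*

*(a) We have $H(c)=\big(1+O(2^{-\eta c})\big)\dfrac{4Z(c)}{2^c\,c!}$. Consequently*
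$$H(c)\sim\kappa\,\frac{2^{c^2/4-2c}}{c!},\qquad \kappa=16\sum_{j\ge0}2^{-j^2}\,\frac{\prod_{i\ge j}(1+2^{-i})}{\prod_{i=1}^j(1-2^{-i})}=118.80\ldots$$

*(b) A proportion $\frac12+O(2^{-\eta c})$ of these classes are nets of even unimodular lattices. Another proportion $\frac12+O(2^{-\eta c})$ are twisted orbifolds of such nets by the isometry $-1$ and have no vectors of weight one.*

The difficulty is that no classification of triply even codes of large length is available. We replace it by a container theorem (§4), in the spirit of [BMS, ST], and a stability argument (§5). Throughout, logarithms are to base 2.

## 2. Proof of Theorem A

### Results used

**(F1)** Framed VOAs are unitary [CGGH] and strongly local [Gu]. The map $V\mapsto\mathcal A_V$ identifies framed VOAs and framed nets, as extensions of their frames, and identifies their representation categories [CGGH, Gu]. Here finiteness of the index is automatic [KL1]. Moreover, $\mathcal A_V\cong\mathcal A_W$ if and only if $V\cong W$ [CKLW]. We therefore work with VOAs.

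**(F2)** Let $U$ be a framed VOA. For a simple module $M$ of lowest weight $h$, put $\theta(M)=e^{2\pi ih}$. For a simple current $M$ and a simple module $N$, the monodromy
$$\chi(M,N)=\frac{\theta(M\boxtimes N)}{\theta(M)\theta(N)}$$
is multiplicative in $M$. The direct sum of a group of simple currents is a simple VOA extending $U$ if and only if $\theta=1$ on the group. This extension is unique up to an isomorphism fixing $U$ [KL2, Lemma 2.1; DM, Proposition 5.3].

**(F3)** Every even code $C$ has a unique *code VOA* $V_C$, with structure codes $(C,0)$. Its automorphisms fixing the frame are the maps $\sigma_x$, $x\in\mathbb F_2^n$, which act by $(-1)^{x\cdot y}$ on the summand indexed by $y\in C$. A framed VOA with codes $(C,D)$ has $C$ even and $D\subset C^\perp$. It is a simple current extension $\bigoplus_{\alpha\in D}V^\alpha$ of $V^0=V_C$, where $V^\alpha$ has τ-word $\alpha$ [DGH, LY].

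**(F4)** Put $E=C^\perp$. The following facts are from [Mi], [LY, §4] and [LS, §2.5]. Every simple $V_C$-module has a τ-word in $E$, every word of $E$ occurs, and τ-words add under fusion. The simple modules with τ-word $0$ form a group of simple currents $J_x$, indexed by $x\in\mathbb F_2^n/C=E^*$. This group acts transitively on the simple modules with any given τ-word. If $M$ is simple with τ-word $\alpha$, then
$$\theta(J_x)=(-1)^{|x|},\qquad \chi(J_x,M)=(-1)^{x\cdot\alpha},\qquad \theta(M)^2=e^{2\pi i|\alpha|/8},$$
$$\sigma_x\circ M\cong J_{x\alpha}\boxtimes M,\qquad J_x\boxtimes M\cong M\iff x\in C+\alpha E.$$

The cited papers write the last stabilizer as $C+H^{\perp_\alpha}$. Here $\perp_\alpha$ denotes duality on the support of $\alpha$, $C_\alpha$ is the subcode of $C$ supported there, and $H$ is a maximal self-orthogonal subcode of $C_\alpha$. The two descriptions agree because $C_\alpha+H^{\perp_\alpha}=C_\alpha+C_\alpha^{\perp_\alpha}$ and $C_\alpha^{\perp_\alpha}=\alpha E$.

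The module $M\boxtimes M^*$ is the sum of the $J_x$ that fix $M$. Hence the quantum dimension of $M$ satisfies
$$\operatorname{qdim}(M)^2=[\alpha E:\alpha E\cap C].\tag{2.1}$$

### Counting sections

**Lemma 2.1.** *Let $D\subset E$ be codes with $\mathbf 1\in E$, and let $0\to E^*\to\Gamma\xrightarrow{\tau}D\to0$ be an exact sequence of $\mathbb F_2$-spaces. Let $q$ be a quadratic form on $\Gamma$ with*
$$q(g+x)=q(g)+x(\tau(g)+\mathbf 1)\qquad(g\in\Gamma,\ x\in E^*).$$
*If $\mathbf 1\in D$, assume that $q$ vanishes on $\tau^{-1}(\mathbf 1)$. Then exactly $2^{d\dim E-d(d+1)/2+\epsilon}$ linear sections $s$ of $\tau$ satisfy $q\circ s=0$.*

*Proof.* Fix a linear section $s_0$. All linear sections have the form $s(\alpha)=s_0(\alpha)+\varphi(\alpha,\cdot)$, with $\varphi$ bilinear on $D\times E$. We must solve
$$\varphi(\alpha,\alpha+\mathbf 1)=q(s_0(\alpha))\qquad(\alpha\in D).$$
The left side defines a linear map from bilinear forms to quadratic forms on $D$.

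If $\mathbf 1\notin D$, every bilinear form on $D\times D$ extends to $D\times E$ with $\varphi(\cdot,\mathbf 1)=0$. So the map is onto.

If $\mathbf 1\in D$, all forms in the image vanish at $\mathbf 1$. In coordinates on $D$ with $\mathbf 1=(1,0,\dots,0)$, the image contains every monomial $\alpha_i\alpha_j$ with $j\ge2$. It is therefore the whole hyperplane of forms vanishing at $\mathbf 1$.

In both cases the image contains $q\circ s_0$ and has dimension $d(d+1)/2-\epsilon$. ∎

*Proof of Theorem A.* Let $C$ be even. Let $M$ be a simple current of $V_C$ with τ-word $\alpha$, and let $N$ be simple with τ-word $\beta$. By (F2) and (F4),
$$\chi(M\boxtimes M,N)=\chi(M,N)^2=e^{2\pi i(|\alpha+\beta|-|\alpha|-|\beta|)/8}=e^{-2\pi i|\alpha\beta|/4}.$$
Since $M\boxtimes M$ is some $J_x$, it follows that
$$M\boxtimes M\cong V_C\iff |\alpha\beta|\equiv0\pmod 4\ \text{ for all }\beta\in E.\tag{2.2}$$

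Suppose that $(C,D)$ are structure codes. Condition 1 is part of (F3). Condition 2 follows from $\theta(V^\alpha)=1$ and (2.2). Condition 3 holds because the weights of $V^{\mathbf 1}$ lie in $n/16+\mathbb Z$.

Conversely, assume conditions 1–3. The identity
$$|\alpha(\beta+\beta')|=|\alpha\beta|+|\alpha\beta'|-2|\alpha\beta\beta'|$$
shows that $\alpha E\subset C$ for all $\alpha\in D$. Let $\Gamma$ be the set of classes of simple $V_C$-modules with τ-word in $D$. By (2.1) and (2.2), $\Gamma$ is an elementary abelian 2-group of simple currents, and it is an extension of $D$ by $E^*$. On $\Gamma$ we have $\theta=(-1)^q$ for a quadratic form $q$. By (F4) and condition 3, $q$ satisfies the hypotheses of Lemma 2.1.

By (F2) and (F3), the extensions of $V_C$ with codes $(C,D)$, up to isomorphisms fixing $V_C$, correspond to the sections counted in Lemma 2.1. Two of them are frame-equivalent exactly when their sections are conjugate under some $\sigma_x$.

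By (F4), $\sigma_x$ translates every section by the bilinear form $(\alpha,\beta)\mapsto x\cdot\alpha\beta$. This form vanishes exactly when $x\in(DE)^\perp$. So every orbit has $2^{\dim DE}$ elements, and the formula follows. ∎

In particular, the codes $D$ of holomorphic framed nets are exactly the admissible codes. The number of frame-equivalence classes with such a code is
$$\nu(D)=2^{\binom d2+1-\dim D^2}\le2^{\binom{d-1}2},\tag{2.3}$$
where $D^2=DD$, and the inequality uses $D\subset D^2$.

## 3. Counting totally singular subspaces

Let $(Q,q)$ be a quadratic space over $\mathbb F_2$ of dimension $N$. Let $b$ be its polar form, and let $R$ be the dimension of the radical of $b$. A subspace $S$ is *totally singular* if $q|_S=0$. If $\dim S=j$, put
$$\mu(S)=2^{j(j+1)/2}.$$
All implied constants in this section are absolute.

**Lemma 3.1.** *The sum of $\mu(S)$ over all totally singular $S$ is at most $2^{(N^2+R^2)/4+R/2+O(\log(N+2))}$.*

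*Proof.* Let $I=S\cap\operatorname{rad}b$, $i=\dim I$ and $l=\dim S/I$. Then $i\le R$ and $l\le(N-R)/2$. There are at most $4\cdot2^{i(R-i)}$ choices of $I$, and $q$ descends to $Q/I$.

We count ordered bases of $S/I$. Their vectors are independent modulo the radical. After $a<l$ vectors have been chosen, the next one is a zero of $q$ in their orthogonal complement. This complement has dimension $N-i-a$, and $b$ has rank $2u=N-R-2a\ge2$ on it. So the proportion of zeros in it is at most $(1+2^{-u})/2$.

Since $\prod_{u\ge1}(1+2^{-u})<3$, there are at most $3\cdot2^{l(N-i)-l(l+1)/2}$ bases in total. Divide by $|GL_l(\mathbb F_2)|\ge2^{l^2}/4$, and multiply by $\mu(S)$ and by the number of choices of $I$. The contribution of the pair $(i,l)$ is then at most
$$48\cdot2^{\,iR-i(i-1)/2+l(N-l)}\le48\cdot2^{\,R(R+1)/2+(N^2-R^2)/4}.$$
Now sum over $i$ and $l$. ∎

The next lemma measures the cost of being isotropic for a second form.

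**Lemma 3.2.** *There is an absolute constant $\delta>0$ with the following property. Let $b'$ be a bilinear form on $Q$, not necessarily symmetric, such that $b'$ and $b+b'$ both have rank at least $\rho\ge0$. Then the sum of $\mu(S)$ over the totally singular $S$ with $b'(S,S)=0$ is at most*
$$2^{N^2/4-\delta\rho N+O(R^2+\log(N+2))}.$$

*Proof.* Let $M\ge200$ be a constant, to be fixed at the end. If $\rho=0$, $N<M$ or $R>N/100$, the claim follows from Lemma 3.1. Otherwise we may take $\rho$ to be a positive integer, and we put $r=\lceil\rho/M\rceil$. Then $r\le2N/M\le N/100$ and $3r-2\le\rho$.

View $b$, $b'$ and $b+b'$ as linear maps $Q\to Q^*$. Each has rank at least $3r-2$. We divide the subspaces $S$ into three classes and show that each class contributes at most
$$2^{N^2/4-rN/2+O(r^2+R^2+\log N)},\tag{3.1}$$
with implied constants independent of $M$.

*Class 1: $\dim S\le R+4r$.* Here $\dim S\le N/20$. The contribution is at most $2^{N^2/20+N^2/400}$, which is within (3.1).

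*Class 2: one of the three maps, say $L$, has rank at most $2r-2$ on $S$.* For each $L$, fix a $(3r-2)$-dimensional space of linear forms vanishing on $\ker L$. Its restriction to $S$ has dimension at most $2r-2$, so some $r$-dimensional subspace of it annihilates $S$. Thus $S$ lies in one of at most $3\cdot2^{3r^2}$ subspaces of codimension $r$. Their radicals have dimension at most $R+r$, so Lemma 3.1 gives (3.1).

*Class 3: all other $S$.* The map $b$ has rank at least $4r+1$ on $S$. So one of $b'$ and $b+b'$ has rank at least $2r+1$ on $S$, and the other has rank at least $2r-1$.

Call a tuple $(x_1,\dots,x_r)$ *good* if the $2r$ linear forms $b(x_i,\cdot)$, $b'(x_i,\cdot)$ are independent. Choose the $x_i$ uniformly and independently from $S$. Suppose the first $2a$ forms are independent. The next step fails only if one of the three maps sends $x_{a+1}$ into their span. This has probability at most
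$$4^a\big(2^{-(2r-1)}+2\cdot2^{-(2r+1)}\big)=3\cdot4^{a-r}.$$
Since $\prod_{k\ge1}(1-3\cdot4^{-k})\ge\frac3{16}$, the space $S$ contains at least $\frac3{16}2^{r\dim S}$ good tuples.

For such a tuple, let $T$ be its span and let $Q'$ be the common kernel of the $2r$ forms. Then $T\subset S\subset Q'$. The form $q$ descends to $Q'/T$, which has dimension $N-3r$ and radical of dimension at most $R+2r$. Moreover,
$$2^{-r\dim S}\mu(S)\le\mu(S/T).$$
There are at most $2^{rN}$ tuples in $Q$. By double counting and Lemma 3.1, Class 3 contributes at most
$$\tfrac{16}3\,2^{rN}\,2^{(N-3r)^2/4+O(r^2+R^2+\log N)},$$
which is (3.1).

Finally, choose $M$ so large that the term $O(r^2)$ in (3.1) is at most $rN/4$, and take $\delta=1/(4M)$. ∎

We shall often use the fact that restriction to a hyperplane lowers the rank of a bilinear form by at most 2.

**Lemma 3.3.** *Let $p\ge5$, and let $\pi\in S_p$ move $k>0$ points. On the even-weight code in $\mathbb F_2^p$, the forms $u\cdot\pi v$ and $u\cdot(v+\pi v)$ both have rank at least $k/6$.*

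*Proof.* The first rank is at least $p-2$. The map $1+\pi$ has rank at least $k/2$ on $\mathbb F_2^p$, so the second rank is at least $k/2-2$. It is also positive: some $v$ of weight 2 has $0<|v+\pi v|\le4<p$, and then $v+\pi v$ is not orthogonal to the even-weight code. Finally, $\max(1,k/2-2)\ge k/6$. ∎

## 4. Triorthogonal codes

Call a code $E$ *triorthogonal* if $|xyz|$ is even for all $x,y,z\in E$, that is, if $E^2\subset E^\perp$. The following facts come from $|x+y|=|x|+|y|-2|xy|$; compare [BM].

- Triply even codes are triorthogonal.
- On a triorthogonal code $E$, the form $b(x,y)=|xy|/2\bmod2$ is bilinear.
- The set $E^\circ=\{x\in E:4\text{ divides }|x|\}$ is a subspace of codimension at most 1.
- On $E^\circ$, the function $q(x)=|x|/4\bmod2$ is a quadratic form with polar form $b$. Its totally singular subspaces are the triply even subcodes of $E$.

For any word $\lambda$, put $b_\lambda(x,y)=|\lambda xy|\bmod2$.

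For $u\in\mathbb F_2^p$, put $u^{(2)}=(u_1,u_1,\dots,u_p,u_p)$, and let $P_p$ be the code of all such words. On $P_p\cong\mathbb F_2^p$, the form $b$ is the standard dot product. By the *coordinates* of a code we mean its coordinate functionals.

We use two published theorems.

**Kneser's theorem for codes** [MZ, Theorem 3.3]. *For nonzero codes $X,Y$,*
$$\dim XY\ge\dim X+\dim Y-\dim\{z:zXY\subset XY\}.$$

**Bias implies bounded rank** [Ja, Theorem 1.10]. *For every $k$ there is $f=f(k)$ with the following property. Every trilinear form $T$ over $\mathbb F_2$ with $\mathbb E(-1)^T\ge2^{-k^2}$ is a sum of at most $f$ terms, each a linear form in one variable times a bilinear form in the other two.*

### A dimension bound

**Lemma 4.1.** *Let $E$ be triorthogonal of length $t>0$, with nonzero and pairwise distinct coordinates. Then $t\ge15$ and $\dim E\le6t/17$.*

*Proof.* Regard the coordinates as points of $E^*$, and adjoin $0$ if $t$ is odd. Every polynomial of degree at most 3 sums to zero over the resulting set. Suppose the set has fewer than 16 points. Then at most three cuts by affine hyperplanes, each keeping the smaller nonempty part, isolate one point. The product of the corresponding affine functions has sum 1, a contradiction. So $t\ge15$.

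Call a set of positions *closed* if the projection of $E$ onto it is triorthogonal. The difference of two nested closed sets is closed, so the positions can be partitioned into minimal nonempty closed sets. The dimension of $E$ is at most the sum of the dimensions of these projections. We may therefore assume that there is no proper nonempty closed set.

If $zE^2\subset E^2$, then $zE^2\subset E^\perp$, so the support of $z$ is closed and $z\in\{0,\mathbf 1\}$. Kneser's theorem now gives $\dim E^2\ge2\dim E-1$. Since $E^2\subset E^\perp$, we obtain $\dim E\le\lfloor(t+1)/3\rfloor$. This is at most $6t/17$ for $t\ge15$. ∎

Given any triorthogonal code, set aside its zero coordinates and pair off equal coordinates for as long as possible. After a permutation, the code is contained in a triorthogonal code
$$P_p\oplus E^\flat\oplus0,\qquad E^\flat\text{ of length }t\ge0,\quad\dim E^\flat\le6t/17.\tag{4.1}$$

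### Containers

**Lemma 4.2.** *Let $k\ge1$ and $f=f(k)$. For any codes $X,Y$ of length $n$, there are subcodes $X_0,X'\subset X$ and $Y_0,Y'\subset Y$ with $X_0Y_0\subset X'Y'$, such that $X_0,Y_0$ have codimension at most $f$ and $X',Y'$ have dimension at most $n/k+f$.*

*Proof.* Start with $X'=Y'=0$. As long as one can adjoin $k$ vectors to each and increase $\dim X'Y'$ by at least $k^2$, do so. This stops after at most $n/k^2$ steps.

Let $\beta:X\times Y\to\mathbb F_2^n/X'Y'$ be the resulting product map. For all $x_1,\dots,x_k\in X$ and $y_1,\dots,y_k\in Y$, the $k^2$ vectors $\beta(x_i,y_j)$ are dependent. Hence some fixed nonzero matrix $(m_{ij})$ satisfies $\sum m_{ij}\beta(x_i,y_j)=0$ with probability at least $2^{-k^2}$, for uniformly random $x_i,y_j$. After linear changes of variables, this matrix is diagonal of some rank $r\ge1$.

Averaging over linear forms $\ell$ on the target of $\beta$ gives
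$$2^{-k^2}\le\mathbb E_\ell\big(\mathbb E_{x,y}(-1)^{\ell(\beta(x,y))}\big)^r\le\mathbb E_{\ell,x,y}(-1)^{\ell(\beta(x,y))},$$
because each inner average lies in $[0,1]$.

Decompose the trilinear form $\ell(\beta(x,y))$ into at most $f$ terms by the quoted theorem. Let $X_0$ and $Y_0$ be the common kernels of the linear factors in $x$ and in $y$, respectively. Then $\beta(X_0,Y_0)$ spans a space of dimension at most $f$. Adjoin to $X'$ and $Y'$ at most $f$ pairs of vectors whose products span this space. ∎

**Proposition 4.3.** *For every $\varepsilon>0$ there is $s$ with the following property. For every $n$ there is a family $\mathcal E$ of at most $2^{\varepsilon n^2+sn}$ triorthogonal codes of length $n$, such that every triorthogonal code $D$ of length $n$ satisfies $\dim D/(D\cap E)\le s$ for some $E\in\mathcal E$.*

*Proof.* Fix $k\ge4/\varepsilon$. Let $\mathcal W$ be the family of products $X'Y'$ of codes of dimension at most $n/k+f$. Then $|\mathcal W|\le2^{2n(n/k+f)}$.

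Apply Lemma 4.2 to $(D,D)$. This gives $W_1\in\mathcal W$ and a subcode $D_1\subset D$ of codimension at most $2f$, with
$$D_1^2\subset W_1\subset D^2.$$
Put $U=W_1^\perp$. Then $D\subset U$ and $D_1U\subset D_1^\perp$.

Next apply Lemma 4.2 to $(D_1,U)$. This gives $W_2\in\mathcal W$ and subcodes $D_2\subset D_1$ and $U_1\subset U$, each of codimension at most $f$, with
$$D_2U_1\subset W_2\subset D_1U\subset D_1^\perp.$$
Put $U_2=W_2^\perp$ and $U_3=(U_1U_2)^\perp$. Then $D_1\subset U_2$ and $D_2\subset U_3$.

The code $E=U_1\cap U_2\cap U_3$ is triorthogonal, by the definition of $U_3$. It contains $D_2\cap U_1$, which has codimension at most $4f$ in $D$. It is determined by $W_1$, $W_2$ and $U_1$, for which there are at most $|\mathcal W|^2\,2^{fn}$ choices. So $s=5f$ suffices. ∎

## 5. Almost all holomorphic framed nets come from doubled codes

Let $D$ be admissible of length $n=2c$, with coordinates $v_1,\dots,v_n\in D^*$. The *difference* of a pair of positions $\{i,j\}$ is $v_i+v_j$. Let $p(D)$ be the largest number of disjoint pairs having the same difference, and define the *defect*
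$$m(D)=c-p(D).$$
We show that the codes of positive defect contribute a negligible number of nets.

### Large defect

**Proposition 5.1.** *For every $\gamma\in(0,1)$ there is $\gamma'>0$ such that, for large $c$,*
$$\sum_{D:\ m(D)>\gamma c}\nu(D)\le2^{(1/4-\gamma')c^2}.$$

*Proof.* We shall choose $\xi_0\in(0,\gamma/2]$, and then $\varepsilon>0$. Take $\mathcal E$ and $s$ from Proposition 4.3, and enlarge each member of $\mathcal E$ to a code of the form (4.1).

Assign to each $D$ a container $E\in\mathcal E$, and put $S=D\cap E$. This is a totally singular subspace of $E^\circ$. Each $S$ arises from at most $2^{sn}$ codes $D$, and $\nu(D)\le2^{sn}\mu(S)$. It therefore suffices to prove, for each fixed $E$, that the sum of $\mu(S)$ over the subspaces that arise is at most $2^{(1/4-\gamma'')c^2+O(c)}$, with $\gamma''>0$ independent of $\varepsilon$.

Let $p=(1-\xi)c$ be the number of pairs of $E$ in (4.1). Then $\dim E^\flat\le12\xi c/17$, and $b$ has rank at least $p-2$ on $E^\circ$. So the parameters of the quadratic space $E^\circ$ satisfy
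$$p-1\le N\le(1-5\xi/17)c,\qquad R\le12\xi c/17+2.$$

*Case $\xi\ge\xi_0$.* For $0\le\xi\le1$ we have
$$(1-5\xi/17)^2+(12\xi/17)^2=1-\frac{170\xi-169\xi^2}{289}\le1-\frac\xi{289}.$$
Lemma 3.1 gives the required bound.

*Case $\xi<\xi_0$.* Let $D$ be assigned to $E$. Since $m(D)>\gamma c$, each difference in $D^*$ is taken by fewer than $(1-\gamma)c$ of the $p$ pairs. So for each pair, at least $\gamma c/2$ of the others have another difference.

For $\lambda\in D$, let $a$ be the number of pairs on which $\lambda$ has odd weight. A uniformly random $\lambda$ separates two distinct differences with probability $\frac12$. Hence the mean of $a(p-a)$ is at least $p\gamma c/8$, and some $\lambda\in D$ has
$$\min(a,p-a)\ge\gamma c/8.$$

On $P_p$, the forms $b_\lambda$ and $b+b_\lambda$ have ranks $a$ and $p-a$. So both have rank at least $\gamma c/8-2$ on $E^\circ$. Also $b_\lambda(S,S)=0$, because $D$ is triorthogonal. There are at most $2^n$ possible words $\lambda$, and $c/3\le N\le c$. Lemma 3.2 therefore bounds the sum by
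$$2^{c^2/4-\delta\gamma c^2/24+O(\xi_0^2c^2+c)}.$$
This is the required bound if $\xi_0$ is small enough in terms of $\gamma$.

Finally, choose $\varepsilon$ small enough in terms of $\gamma''$. ∎

### Small defect

Suppose that $m=m(D)>0$. Permute the positions so that the first $2p=2(c-m)$ of them form consecutive pairs with a common difference $w\in D^*$. Put $D'=\ker w$, and let $G$ be the projection of $D'$ onto the last $2m$ positions. Then
$$\mathbf 1\in D'\subset P_p\oplus G,$$
and $G$ is triorthogonal.

**Lemma 5.2.** *In this situation, $m\ge8$ and $\dim G\le12m/17$.*

*Proof.* The coordinates of $G$ are nonzero, since $\mathbf 1\in G$. If $w=0$, they are distinct by the maximality of $p$, and Lemma 4.1 gives both claims.

Suppose $w\ne0$. Choose $z\in D\setminus D'$. It has weight one on each of the $p$ pairs. Let $y$ be its projection onto the last $2m$ positions. If two coordinates $i,j$ of $G$ are equal, then $v_i+v_j\in\{0,w\}$. The maximality of $p$ excludes $w$. Thus
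$$\text{if the coordinates }i,j\text{ of }G\text{ are equal, then }y_i=y_j.\tag{5.1}$$

For every $g\in G$, the integer $p+|y+g|$ is the weight of a word of $D$. Since $8\mid c$, we get $|y+g|\equiv m\pmod8$. If $m<8$, this forces $|y+g|=m$, so
$$\sum_i(-1)^{y_i}(-1)^{g_i}=0\qquad\text{for all }g\in G.$$
By (5.1), equal characters of $G$ occur in this sum with equal signs. This contradicts the linear independence of characters. Hence $m\ge8$.

By (4.1), after a permutation $G\subset P_h\oplus E^\flat$, where $2h+t=2m$. By (5.1), $b_y$ vanishes on $P_h$. So $b+b_y$ has rank at least $h$ on $P_h\oplus E^\flat$.

On the other hand, $b+b_z$ vanishes on $D'$ because $D$ is triply even. It also vanishes on $P_p$, because $z$ has weight one on each pair. Therefore $b+b_y$ vanishes on $G$. It follows that $G$ has codimension at least $h/2$ in $P_h\oplus E^\flat$, and
$$\dim G\le h/2+6t/17\le12m/17.\qquad∎$$

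Write $[D]$ for the class of $D$ under permutations of the positions.

**Proposition 5.3.** *There is $\eta>0$ such that, for large $c$,*
$$\sum_{[D]:\ m(D)>0}\nu(D)\le2^{-\eta c}\,\frac{2^{c^2/4-2c}}{c!}.$$

*Proof.* By Proposition 5.1 and Lemma 5.2, it suffices to treat $8\le m\le\gamma c$, where we may choose the constant $\gamma\in(0,\frac12)$.

Put $D$ in the position described before Lemma 5.2. If $w\ne0$, swap positions within pairs so that $z=(1,0,\dots,1,0,y)$. This does not change $D'$. Now fix $m$, the code $G$, whether $w=0$, and the word $y$ if $w\ne0$. For each $m$ there are $2^{O(m^2)}$ such choices.

With these data fixed, $D$ is determined by the totally singular subspace
$$S=D'/\langle\mathbf 1\rangle\subset Q=(P_p\oplus G)^\circ/\langle\mathbf 1\rangle.$$
Since $\dim D'\ge d-1$, inequality (2.3) gives $\nu(D)\le\mu(S)$. Put $a=m-\dim G$, so that $5m/17\le a\le m$. The parameters of $Q$ satisfy
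$$N=c-2-a\ge c/3,\qquad R\le m.$$

The group $S_p$ permutes the pairs, keeping the order within each pair. It acts on $Q$, and subspaces in one orbit give equivalent codes $D$.

Suppose $\pi\in S_p$ moves $k$ pairs and preserves $S$. Then the form $b'(x,x')=b(x,x'+\pi x')$ vanishes on $S$. By Lemma 3.3, both $b'$ and $b+b'$ have rank at least $k/6$. At most $c^k$ permutations move $k$ pairs. By Burnside's lemma and Lemma 3.2, the sum of $\mu(S)$ over the $S_p$-orbits is at most
$$\frac1{p!}\,2^{N^2/4+O(m^2+\log c)}\sum_{k\ge0}c^k2^{-\delta kN/6}.$$

For large $c$, the last sum is at most 2. We also have $1/p!\le c^m/c!$ and
$$N^2/4=c^2/4-2c-(a-2)c/2+O(m^2).$$
Since $m\ge8$,
$$a-2\ge5m/17-m/4=3m/68.$$
The total contribution of defect $m$ is therefore at most
$$\frac{2^{c^2/4-2c}}{c!}\;2^{-3mc/136+O(m^2+m\log c)}.$$
If $\gamma$ is small and $c$ is large, the last factor is at most $2^{-mc/50}$. Summing over $m$ completes the proof. ∎

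## 6. Defect zero, and the proof of Theorem B

### Lattice theories

We recall standard facts from [DGM, DGH, AD]. The lattice VOA $V_L$ determines the even lattice $L$ up to isometry. Its simple conformal extensions are the VOAs of the even overlattices of $L$, and it is holomorphic exactly when $L$ is unimodular. All automorphisms of $V_L$ that act as $-1$ on the Heisenberg currents are conjugate. Their fixed point algebra is denoted $V_L^+$.

If $L$ is unimodular of rank $c$, then $V_L^+$ has four simple modules. They are simple currents, with lowest weights $0$, $1$, $c/16$ and $c/16+1/2$. The proper simple extensions of $V_L^+$ are $V_L$ and the *twisted orbifold* $\widetilde V_L$. The latter is the sum of $V_L^+$ and the integer-weight part of the twisted module, and it is holomorphic.

The VOA $V_{2\mathbb Z}$ is the code VOA of $\{00,11\}$, with frame $V_{2\mathbb Z}^+$. Hence
$$V_{2\mathbb Z^c}=V_{P_c},\qquad V_{2\mathbb Z^c}^+=V_{C_0},\quad\text{where } C_0=\{u^{(2)}:|u|\text{ even}\}.$$
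The $i$-th Heisenberg current lies in the summand indexed by $x_i$, the word of weight two supported on the $i$-th pair.

Let $\mathcal L$ be the set of even unimodular lattices $L$ with $2\mathbb Z^c\subset L\subset\mathbb R^c$. Let $\Lambda(c)$ be the number of isometry classes in $\mathcal L$. For $L\in\mathcal L$, both $V_L$ and $\widetilde V_L$ are framed.

The following lemma is essentially due to Lam [La, Theorem 3.9]. We include a proof.

**Lemma 6.1.** *A holomorphic framed VOA $V$ whose code $D$ has defect zero is isomorphic to $V_L$ or $\widetilde V_L$ for some $L\in\mathcal L$.*

*Proof.* Arrange the $c$ pairs consecutively, and let $w$ be their common difference. If $w=0$, then $P_c\subset C$. So $V$ extends $V_{2\mathbb Z^c}$, and $V=V_L$ for some $L\in\mathcal L$.

Otherwise put $D'=\ker w$ and $V'=\bigoplus_{\alpha\in D'}V^\alpha$. All the words $x_i$ lie in the nontrivial coset of $C$ in $D'^\perp$. By (F4), $\theta=1$ on the group generated by $J_{x_1}$ and the $V^\alpha$ with $\alpha\in D'$. This group gives a $\mathbb Z_2$-graded extension of $V'$ with codes $(D'^\perp,D')$. By the first case, this extension is some $V_L$.

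The grading involution negates every Heisenberg current, so $V'\cong V_L^+$. Since $V$ is a proper simple extension of $V'$, the lemma follows. ∎

### Counting the lattices

Every $L\in\mathcal L$ lies in $\frac12\mathbb Z^c$. Its *residue code* $B=2L\bmod2$ is doubly even. By unimodularity, $L\cap\mathbb Z^c$ is the lattice
$$K=\{v\in\mathbb Z^c:v\bmod2\in B^\perp\}.$$
Since $K$ is even, $\mathbf 1\in B$.

Conversely, let $B$ be doubly even and contain $\mathbf 1$, and define $K$ by this formula. Then $K^*/K$ is an elementary abelian extension of $B$ by $\mathbb Z^c/K=B^*$. The form $q(v)=\langle v,v\rangle\bmod2$ satisfies the hypotheses of Lemma 2.1 with $D=E=B$, because $8\mid c$. The lattices with residue code $B$ correspond to the sections on which $q$ vanishes. So there are exactly $2^{1+\binom{\dim B}2}$ of them, and $|\mathcal L|=Z(c)$. This is Gaborit's count of Type II $\mathbb Z_4$-codes [Ga].

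Let $Q$ be the even-weight code of length $c$ modulo $\mathbf 1$, with the quadratic form $|u|/2\bmod2$. This is a nondegenerate split space of dimension $N=c-2$, and its polar form is the dot product. The codes $B$ correspond to its totally singular subspaces.

Put $h=c/2$. By the standard count for split spaces, the number of $B$ of dimension $h-j$ is $\binom{h-1}{j}_2\prod_{i=j}^{h-2}(2^i+1)$, where the first factor is a Gaussian binomial coefficient. Hence
$$Z(c)=2^{(h-1)^2+1}\sum_{j=0}^{h-1}2^{-j^2}\prod_{i=j}^{h-2}(1+2^{-i})\prod_{i=1}^j\frac{1-2^{i-h}}{1-2^{-i}}.$$
The term $j=0$ and dominated convergence give
$$Z(c)\ge2^{N^2/4},\qquad Z(c)\sim\frac\kappa4\,2^{c^2/4-c}.\tag{6.1}$$

Call $L\in\mathcal L$ *generic* if $B^\perp$ has minimum weight greater than 16. Put
$$X(c)=\frac{2Z(c)}{2^c\,c!}.$$

**Proposition 6.2.** *We have $\Lambda(c)\le(1+2^{-\Omega(c)})X(c)$. The generic lattices fall into at least $(1-2^{-\Omega(c)})X(c)$ isometry classes.*

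*Proof.* Let $B$ be the residue code of a uniformly random $L\in\mathcal L$. Each $B$ has probability $2\mu(B/\langle\mathbf 1\rangle)/Z(c)$. Suppose $b'$ is a form on $Q$ such that $b'$ and $b+b'$ have rank at least $\rho$. By Lemma 3.2 and (6.1),
$$\Pr\big(b'\text{ vanishes on }B/\langle\mathbf 1\rangle\big)\le2^{-\delta\rho N+O(\log c)}.\tag{6.2}$$
We apply this three times.

(i) If $\pi\in S_c$ moves $k>0$ points, then by Lemma 3.3, $\Pr(\pi B=B)$ is bounded by (6.2) with $\rho=k/6$. Hence
$$\sum_{\pi\in S_c}\Pr(\pi B=B)^{1/2}\le1+2^{-\Omega(c)}.$$

(ii) Let $0<|x|\le c/2$. Identify $Q$ with the space of even words vanishing at one fixed position outside the support of $x$. On this space $b_x$ has rank $|x|$, and $b+b_x$ has rank at least $c-|x|-4\ge|x|/2$, for $c\ge16$. So $\Pr(x\perp B^2)$ is bounded by (6.2) with $\rho=|x|/2$. The words $x$ and $x+\mathbf 1$ define the same event. Hence
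$$\sum_{x\in\mathbb F_2^c}\Pr(x\perp B^2)^{1/2}\le2+2^{-\Omega(c)}.$$

(iii) Let $0<|x|\le16$, with $c\ge32$ and the same identification. The form $(x\cdot u)(x\cdot v)$ has rank one, so $\Pr(x\in B^\perp)$ is bounded by (6.2) with $\rho=1$. By a union bound, $L$ is generic with probability at least $1-2^{-\Omega(c)}$.

*Upper bound.* For $L\in\mathcal L$, the standard frame of $V_L$ has $C\supset P_c$. So its code $D$ is $B^{(2)}$ for some doubly even code $B$ containing $\mathbf 1$. Since $V_L$ determines $L$, formula (2.3) gives
$$\Lambda(c)\le\sum_{[B]}\nu(B^{(2)})=\frac{Z(c)}{2^c\,c!}\;\mathbb E\big[\,|\operatorname{Aut}B|\,|(B^2)^\perp|\,\big].$$
The expectation equals $\sum_{\pi,x}\Pr(\pi B=B\text{ and }x\perp B^2)$. By the Cauchy–Schwarz inequality, it is at most the product of the sums in (i) and (ii). This product is at most $2+2^{-\Omega(c)}$.

*Lower bound.* Let $L$ be generic, and let $0\ne v\in L$ satisfy $\langle v,v\rangle\le4$. The word $2v\bmod2\in B\subset B^\perp$ has weight at most 16, so $v\in\mathbb Z^c$. Then $v\bmod2\in B^\perp$ has weight at most 4, so $v\in2\mathbb Z^c$. Thus $v=\pm2e_i$ for a standard basis vector $e_i$.

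Every isometry between generic lattices is therefore a signed permutation. Since $-1$ fixes every lattice, an isometry class contains at most $2^{c-1}c!$ generic members of $\mathcal L$. Now apply (iii). ∎

### Distinguishing the twisted orbifolds

**Lemma 6.3.** *Let $c>32$, and let $L,L'$ be generic. Then $(\widetilde V_L)_1=0$. If $\widetilde V_L\cong\widetilde V_{L'}$, then $L$ and $L'$ are isometric.*

*Proof.* The twisted part of $\widetilde V_L$ has weights at least $c/16>2$. The only nonzero vectors of $L$ of norm at most 4 are the $\pm2e_i$. Hence $(\widetilde V_L)_1=0$, and $(\widetilde V_L)_2$ lies in $U=V_{2\mathbb Z^c}^+=V_{C_0}$.

The code $C_0$ is spanned by words of weight 4, so $U$ is generated by vectors of weight two. Thus $U$ is the subalgebra generated by $(\widetilde V_L)_2$, and it is intrinsic to $\widetilde V_L$.

We have $C_0^\perp=P_c+\langle(1,0,\dots,1,0)\rangle$. A simple $U$-submodule of $V_L^+$ has τ-word in $P_c$. By (2.1), its quantum dimension is at most 2.

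On the twisted module, every Heisenberg current has half-integer modes. So the τ-word $\alpha$ of a simple $U$-submodule of the twisted part satisfies $\alpha\cdot x_i=1$ for all $i$. Then $\alpha C_0^\perp$ has dimension $c$ and meets $C_0$ trivially. By (2.1), the quantum dimension is $2^{c/2}$.

Consequently $V_L^+$ is intrinsic too: it is the sum of the simple $U$-submodules of quantum dimension at most 2. An isomorphism $\widetilde V_L\cong\widetilde V_{L'}$ therefore restricts to $V_L^+\cong V_{L'}^+$.

Finally, $V_L$ is the extension of $V_L^+$ by its unique simple module of lowest weight one. So $V_L\cong V_{L'}$ by (F2), and the lattices are isometric. ∎

### Proof of Theorem B

Permuting the factors of a frame does not change the underlying net. So by (2.3), Proposition 5.3 and (6.1), at most $2^{-\Omega(c)}X(c)$ isomorphism classes have a frame whose code has positive defect.

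By Lemma 6.1, every other class is that of some $V_L$ or $\widetilde V_L$ with $L\in\mathcal L$. Proposition 6.2 now gives
$$H(c)\le2\Lambda(c)+2^{-\Omega(c)}X(c)\le\big(2+2^{-\Omega(c)}\big)X(c).$$

Conversely, by Proposition 6.2 the generic lattices give at least $(1-2^{-\Omega(c)})X(c)$ pairwise non-isomorphic VOAs $V_L$. By Lemma 6.3, they give equally many pairwise non-isomorphic VOAs $\widetilde V_L$. The latter have no vectors of weight one, so none of them is a lattice VOA.

By (F1), these bounds hold for nets as well. They prove (b) and the first formula of (a). The second formula follows from (6.1). ∎

## References

- [AD] T. Abe, C. Dong, *Classification of irreducible modules for the vertex operator algebra $V_L^+$: general case*, J. Algebra 273 (2004).
- [BM] K. Betsumiya, A. Munemasa, *On triply even binary codes*, J. London Math. Soc. 86 (2012).
- [BMS] J. Balogh, R. Morris, W. Samotij, *Independent sets in hypergraphs*, J. Amer. Math. Soc. 28 (2015).
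- [CGGH] S. Carpi, T. Gaudio, L. Giorgetti, R. Hillier, *Haploid algebras in C\*-tensor categories and the Schellekens list*, Comm. Math. Phys. 402 (2023).
- [CKLW] S. Carpi, Y. Kawahigashi, R. Longo, M. Weiner, *From vertex operator algebras to conformal nets and back*, Mem. Amer. Math. Soc. 254 (2018).
- [DGH] C. Dong, R. Griess, G. Höhn, *Framed vertex operator algebras, codes and the moonshine module*, Comm. Math. Phys. 193 (1998).
- [DGM] L. Dolan, P. Goddard, P. Montague, *Conformal field theories, representations and lattice constructions*, Comm. Math. Phys. 179 (1996).
- [DM] C. Dong, G. Mason, *Rational vertex operator algebras and the effective central charge*, Int. Math. Res. Not. (2004).
- [DS] A. Dymarsky, A. Shapere, *Mass formula for topological boundary conditions from TQFT gravity*, arXiv:2602.00224.
- [Dy] A. Dymarsky, *A solvable model of 3d quantum gravity*, arXiv:2605.12590.
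- [Ga] P. Gaborit, *Mass formulas for self-dual codes over $\mathbb Z_4$ and $\mathbb F_q+u\mathbb F_q$ rings*, IEEE Trans. Inform. Theory 42 (1996).
- [Gu] B. Gui, *Comparison of extensions of unitary vertex operator algebras and conformal nets*, arXiv:2505.03235.
- [Ja] O. Janzer, *Polynomial bound for the partition rank vs the analytic rank of tensors*, Discrete Analysis 2020:7.
- [KL1] Y. Kawahigashi, R. Longo, *Classification of local conformal nets. Case $c<1$*, Ann. of Math. 160 (2004).
- [KL2] Y. Kawahigashi, R. Longo, *Local conformal nets arising from framed vertex operator algebras*, Adv. Math. 206 (2006).
- [KS] Y. Kawahigashi, N. Suthichitranont, *Construction of holomorphic local conformal framed nets*, arXiv:1212.3771.
- [La] C. H. Lam, *On the constructions of holomorphic vertex operator algebras of central charge 24*, Comm. Math. Phys. 305 (2011).
- [LS] C. H. Lam, H. Shimakura, *Classification of holomorphic framed vertex operator algebras of central charge 24*, Amer. J. Math. 137 (2015); arXiv:1209.4677.
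- [LY] C. H. Lam, H. Yamauchi, *On the structure of framed vertex operator algebras and their pointwise frame stabilizers*, Comm. Math. Phys. 277 (2008).
- [Mi] M. Miyamoto, *Representation theory of code vertex operator algebra*, J. Algebra 201 (1998).
- [MZ] D. Mirandola, G. Zémor, *Critical pairs for the product Singleton bound*, IEEE Trans. Inform. Theory 61 (2015); arXiv:1501.06419.
- [ST] D. Saxton, A. Thomason, *Hypergraph containers*, Invent. Math. 201 (2015).
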